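# Which domains are wandering domains of automorphisms of $\mathbb C^m$?

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F\in\operatorname{Aut}(\mathbb C^m)$, $m\ge2$. The Fatou set can be defined as the largest open set on which the iterates $F^n$ are:

- locally equicontinuous for the Euclidean metric ($\mathcal F_E$);
- normal as maps to $\mathbb P^m$ ($\mathcal F_P$, as in [ABFP]);
- normal, with locally uniform convergence to $\infty$ allowed ($\mathcal F_N$, as in [ArL]).

We have $\mathcal F_E\subset\mathcal F_P\subset\mathcal F_N$. So a domain $\Omega\subset\mathcal F_E$ with $\partial\Omega\cap\mathcal F_N=\emptyset$ is a Fatou component *in every sense*. A component $\Omega$ is *wandering* if its iterates are pairwise disjoint. It is *escaping* if all its orbits tend to $\infty$, and *oscillating* if they are unbounded but have bounded subsequences. A domain is *Runge* if it contains the polynomial hull $\widehat K$ of each of its compact subsets $K$.

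**Known results.** To my knowledge, the best result on shapes is Boc Thaler's [BT]. It says that every bounded regular domain with polynomially convex closure is an escaping wandering domain of some automorphism, and an oscillating one of another. Wandering domains biholomorphic to $\mathbb C^m$ or to a Short $\mathbb C^m$ are also known [ABFP, ABP, BT].

Wandering domains whose points have bounded orbits were found by Hahn–Peters [HP] in $\mathbb C^4$ and by Berger–Biebler [BB] in $\mathbb C^2$, without prescribing their shape. For entire functions of one variable, every compact set with connected complement can be made wandering [MRW], but bounded-orbit wandering domains were recently shown not to exist [DPU, PRW].

**New results.**

**Theorem A.** *Let $m\ge 2$.*

1. *Every bounded Runge domain $\Omega\subset\mathbb C^m$ is, in every sense, an escaping wandering domain of some automorphism and an oscillating wandering domain of another.*
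2. *For an arbitrary Runge domain $\Omega$, each of these two conclusions holds for $\varphi(\Omega)$, for a suitable injective holomorphic $\varphi:\mathbb C^m\to\mathbb C^m$.*
3. *Conversely, every component of $\mathcal F_E$ is Runge.*

For $\mathcal F_E$ this determines exactly which bounded domains occur as Fatou components, and which biholomorphic types occur. It removes both hypotheses of [BT]. For example, it applies to a slit disc times a disc, and to a crescent times a disc.

**Theorem B.** *For every polynomially convex compact set $K\subset\mathbb C^2$ there is $F\in\operatorname{Aut}(\mathbb C^2)$ such that $\bigcup_{n\ge0}F^n(K)$ is bounded, $\partial K\cap\mathcal F_N=\emptyset$, and every component of $\operatorname{int}K$ is a wandering domain in every sense.*

*Conversely, a Fatou component $\Omega$, in any sense, with $\bigcup_{n\geq 0} F^n(\Omega)$ bounded is a component of the interior of a polynomially convex compact set.*

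Thus in $\mathbb C^2$ the ball, and every other domain in [BT], is also a wandering domain with bounded orbit. I do not prove the analogue for $m\ge3$.

**Theorem C.** *Let $\Omega\subset\mathbb C^m$ be a bounded domain such that each boundary point lies on a complex line missing $\Omega$. Then $\Omega$ is an escaping wandering component of $\mathcal F_N$ for some automorphism.*

This covers every product of two bounded domains. So bounded components of $\mathcal F_N$ need not be Runge, and for $m\ge3$ they need not be pseudoconvex.

**Sources of ideas.** Theorems A and C use the Anosov–Katok conjugation method, applied to automorphisms in [BC]. Cutting out a domain by controlling orbits near its boundary follows [BT, MRW]. Theorem B uses the rescaling of chains of homoclinic tangencies to Hénon maps [GST, T, BB]. Its "traps" are a shifted version of the Gonchenko–Shilnikov global resonance (see [MMS]). Lemma 5 is in the spirit of the Kupka–Smale perturbations of Buzzard and of [ArL].

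## 2. Tools, and the converse statements

The group $\operatorname{Aut}(\mathbb C^m)$, with the compact-open topology, is a completely metrizable topological group. A union of two disjoint compact convex sets is polynomially convex. Polynomial convexity is preserved on adding sufficiently small balls about finitely many outside points. We also use the following facts; see [F, Ch. 4] for the first two.

**(T1)** (Andersén–Lempert.) Linear maps and overshears $z_j\mapsto e^{\alpha}z_j+\beta$, with $\alpha,\beta$ entire in the other variables, generate a dense subgroup of $\operatorname{Aut}(\mathbb C^m)$. Every polynomial vector field is a finite sum of complete ones. The flow of a Lie combination of complete fields is, where defined, a locally uniform limit of compositions of their flows.

**(T2)** (Forstnerič–Rosay.) Let $C_0,\dots,C_n$ be disjoint compact sets, all but $C_0$ convex. Let $\Phi_j$ be automorphisms with the $\Phi_j(C_j)$ disjoint. If $\bigcup C_j$ and $\bigcup\Phi_j(C_j)$ are polynomially convex, then a single automorphism approximates each $\Phi_j$ on $C_j$, and can match finite jets at finitely many points.

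In particular, if a closed ball $\Delta$ misses $C$ and $C\cup\Delta$ is polynomially convex, then an automorphism close to the identity near $C$ maps $\Delta$ into any given nonempty open set missing $C$.

**(T3)** (Runge's theorem, iterated.) Take a compact set in $\mathbb C$ with connected complement, and a locally finite family of disjoint closed discs missing it. Constants prescribed on these sets can be approximated by one entire function, with a separately prescribed error on each set.

*Proof of Theorem A(3).* Let $K$ be compact in a component $\Omega$ of $\mathcal F_E$. The derivatives $DF^n$ are uniformly bounded on a closed $r$-neighbourhood of $K$. They are therefore bounded on its hull, which contains the $r$-neighbourhood of $\widehat K$. So $\widehat K\subset\mathcal F_E$. Every component of $\widehat K$ meets $K$, hence $\widehat K\subset\Omega$. ∎

*Proof of the converse in Theorem B.* The iterates are uniformly bounded on the hull $K$ of $\overline\Omega$. Hence $\Omega\subset\operatorname{int}K\subset\mathcal F_E$. ∎

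## 3. Proofs of Theorems A and C

Let $T(z)=z+e_1$ and $\Sigma=\{|z_1|<1/4\}$, and write $z=(z_1,z')$. Call $F$ *straight on* a compact set $D$ if $F=HTH^{-1}$ for an automorphism $H$ with $H^{-1}(D)\subset\Sigma$. The sets $F^n(D)$ are then disjoint and tend to infinity.

**Lemma 1.** *Let $F$ be straight on $D$ and let $\Phi$ be an automorphism. One can choose $H$ and an arbitrarily small $\gamma>0$ so that $\gamma^{-1}H^{-1}$ is arbitrarily close to $\Phi$ on $D$.*

*Proof.* Take as generators the overshears in $z_2,\dots,z_m$ and the maps $z_1\mapsto z_1+cz_m$. The group they generate contains $GL_m$, so it is dense by (T1).

On compact subsets of $\Sigma$, each generator is a limit of automorphisms commuting with $T$. To see this, approximate $z_1$, inside $\alpha$ and $\beta$, by polynomials in $e^{2\pi iz_1}$. So on $Y=H^{-1}(D)$ the same holds for any product of generators whose partial products keep $Y$ in $\Sigma$.

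For small $\gamma$, one such product consists of the successive maps
$$z'\mapsto\gamma z',\quad z_m\mapsto z_m+z_1,\quad z_1\mapsto z_1-z_m,\quad z_m\mapsto z_m+z_1,\quad z_m\mapsto\gamma z_m.$$
It equals $\gamma A$ for a fixed linear map $A$. Let $W$ be a product of generators approximating $\Phi HA^{-1}$ on $A(Y)$. Conjugation by $\gamma$ preserves the set of generators. Hence, for small $\gamma$, the map $(\gamma W\gamma^{-1})(\gamma A)=\gamma WA$ is again such a product. Approximate it by an automorphism $h$ commuting with $T$, and replace $H$ by $Hh^{-1}$. ∎

**Lemma 2.** *Let $C\subset\mathbb C$ and the discs $\Delta_1,\Delta_2,\dots$ be as in (T3). Let $E_n\subset\Delta_n\times\mathbb C^{m-1}$ ($n\geq1$) and $E_0\subset\{z_1\in C,\ \operatorname{Re}z_m>R\}$ be compact. Let an automorphism $H$, a compact set $L$ and numbers $\varepsilon_n>0$ be given. There are automorphisms $g$, arbitrarily close to the identity on $C\times\overline{\mathbb D}_R^{\,m-1}$, such that every $Hg(E_n)$ misses $L$ and has diameter less than $\varepsilon_n$.*

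*Proof.* Choose distinct $x_n\notin C$ with $x_n\to\infty$ and $H(x_ne_1)\notin L$. It suffices to map each $E_n$ into a prescribed neighbourhood of $x_ne_1$. We compose three maps given by (T3), each close to the identity near $C\times\overline{\mathbb D}_R^{\,m-1}$.

First, a shear $z_m\mapsto z_m+f(z_1)$ puts the $z_m$-projections of the $E_n$ into a locally finite family of disjoint discs missing $\overline{\mathbb D}_R$. Next, a map
$$(z_1,\dots,z_{m-1})\mapsto e^{\alpha(z_m)}(z_1,\dots,z_{m-1})+\beta(z_m)e_1$$
brings the first $m-1$ coordinates of the $n$th set as close to $(x_n,0,\dots,0)$ as we wish. Finally, a map $z_m\mapsto e^{\tilde\alpha(z_1)}z_m$ contracts the last coordinate. ∎

We shall maintain conditions of the form
$$\operatorname{diam}F^n(K)<\varepsilon\quad\text{and}\quad F^n(K)\cap L=\emptyset\qquad\text{for all }n\ge N,\tag{$*$}$$
where $K$ and $L$ are compact.

**Lemma 3.** *Let $F$ be straight on $D\supset K$ and satisfy $(*)$. Then $F$ is a limit of maps $F'$ that satisfy $(*)$, are straight on a compact neighbourhood $D'$ of $D$, and have $\operatorname{diam}F'^n(D')\to0$ as $n\to\pm\infty$.*

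*Proof.* Choose neighbourhoods $D'\Subset D''$ on which $F$ is straight, and a large half-integer $R$. Apply Lemma 2 with $C=\overline{\mathbb D}_R$ to the sets $T^nH^{-1}(D'')$, $|n|>R$. Put $F'=HgTg^{-1}H^{-1}$. For the finitely many $|n|<R$, the map $F'^n$ is close to $F^n$ on $D'$. ∎

**Proposition 4.** *Let $K\subset D$ be polynomially convex, and let $O$ be an open set meeting $\partial D$. Let $F$ be straight on $D$ and satisfy $(*)$. Each of the following can be achieved by a map $F'$ that is arbitrarily close to $F$ and straight on $D$, with some $q>N$.*

*(a) For a given $w\in D\setminus K$: $F'$ satisfies $(*)$, and $F'^q(w)\in O$.*

*(b) $F'$ satisfies $(*)$ with $L=\emptyset$, and $F'^q(K)\subset O$.*

*Proof.* **Coordinates.** By Lemma 3 and the Cauchy estimates, we may assume there is a ball $V\Subset O\cap\operatorname{int}D'\setminus D$ with $\operatorname{diam}F^n(V)<\varepsilon$ for all $n\in\mathbb Z$.

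In case (a), (T2) gives an automorphism $\Phi$ with $\operatorname{Re}\Phi_m>\operatorname{Re}\Phi_m(w)$ on $K$. In case (b), start with the identity. After scaling, $\Phi(D)\subset B(0,1/20)$. After a further use of (T2), also $\Phi(V)\supset\overline B(ie_1,1/2)$. Lemma 1, applied on $D'$, gives $H$ and $\gamma<1$ with
$$H^{-1}(D)\subset B(0,\gamma/20),\qquad H\big(B(i\gamma e_1,\gamma/4)\big)\subset V.$$
Fix a compact neighbourhood $\tilde K\subset B(0,\gamma/20)$ of $H^{-1}(K)$. In case (a) we can arrange $\operatorname{Re}z_m>\operatorname{Re}\tilde w_m$ on $\tilde K$, where $\tilde w=H^{-1}(w)$. Fix a large $R$.

**A spiral close to $T$.** For a large integer $q$ put $\kappa=-2\pi i/(q-i\gamma)$ and
$$S(z)=\Big(e^\kappa z_1+\frac{e^\kappa-1}{\kappa},\ z_2,\dots,z_{m-1},\ z_m+\kappa\Big).$$
Since $e^{\kappa q}=e^{i\gamma\kappa}$, for fixed integers $a,b$ we have, as $q\to\infty$,
$$S^{a+bq}\to T^a\tau^b,\qquad\text{where } \tau(z)=z+i\gamma e_1-2\pi ie_m.\tag{1}$$

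The map $S$ is straight on $\overline B(0,\gamma/10)$. Indeed, $u=(1+\kappa z_1)e^{-z_m}$ is $S$-invariant. So for any entire $f$, the automorphism $(z_m/\kappa+f(u),z_2,\dots,z_{m-1},u)$ conjugates $S$ to $T$. If $f$ approximates $\kappa^{-1}\log u$, its first component is close on this ball to $\kappa^{-1}\log(1+\kappa z_1)$, hence to $z_1$.

Let $\Delta_n$, $n\ge0$, be the $z_1$-projection of $S^n(\overline B(0,\gamma/10))$. These discs tend to infinity because $\operatorname{Re}\kappa>0$. In the coordinate $\zeta=\kappa^{-1}\log(1+\kappa z_1)$, defined modulo $q-i\gamma$, the disc $\Delta_n$ lies within $\gamma/8$ of $n$. So the discs are disjoint. For large $q$, $\Delta_n$ can meet $\overline{\mathbb D}_R$ only if $n$ belongs to the finite set
$$I=\{a+bq\ge0:\ b\ge0,\ |a+ib\gamma|\le R+2\}.$$

**The returns.** Let $h$ be an overshear in $z_m$ whose coefficients $\alpha,\beta$ are polynomials in $e^{2\pi iz_1}$. It commutes with $T$. By Runge's theorem, over the discs $|z_1-ib\gamma|\le\gamma/4$, $0\le b\le(R+2)/\gamma$, we can make its last component approximate:

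- $z_m$, for $b=0$;
- $A(z_m+2\pi i-\tilde w_m)$ in case (a) and $z_m+2\pi i$ in case (b), for $b=1$;
- $z_m+A$, for $b\ge2$.

Here $A>0$ is large, and $h$ does not depend on $q$. Put $G=hSh^{-1}$. By (1), $G^{a+bq}\to T^ah\tau^bh^{-1}$.

So for large $q$ and $n=a+bq\in I$, the set $G^n(\tilde K)$ lies in $\{\operatorname{Re}z_m>R\}$ if $b\ge2$, and in case (a) also if $b=1$. Let $E_0$ be the union of these sets. In case (a), $G^q(\tilde w)\in H^{-1}(V)$. In case (b), $G^{a+q}(\tilde K)\subset T^aH^{-1}(V)$ for $a+q\in I$.

Apply Lemma 2 with $C=\overline{\mathbb D}_R\cup\bigcup_{n\in I}\Delta_n$ to $E_0$ and the sets $G^n(\tilde K)$, $n\notin I$. Put
$$F'=HgGg^{-1}H^{-1}.$$
This map is straight on $D$. It is close to $F$ when $R$ and $q$ are large and $g$ is close to the identity.

Lemma 2 gives $(*)$ at all the times to which it was applied. At the times in $I$ with $b=0$, it holds by closeness to $F$. In case (b), at the times with $b=1$, we have $F'^{a+q}(K)\subset F^a(V)$, which has diameter less than $\varepsilon$. The required return to $V\subset O$ occurs at time $q$. ∎

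*Proof of Theorem A(1), (2).* Exhaust $\Omega$ by polynomially convex compact sets $K_k\subset\operatorname{int}K_{k+1}$. Take closed balls $B_k$ about $0$ with $K_k\subset\operatorname{int}B_k$. In (1), all the $B_k$ equal one ball and $\varphi_k=\mathrm{id}$. In (2), they exhaust $\mathbb C^m$ and $\varphi_1=\mathrm{id}$.

At stage $k$ we have automorphisms $F_k,\varphi_k$ and a time $N_k$ such that:

- $F_k$ is straight on $D_k=\varphi_k(B_k)$;
- $F_k$ satisfies $(*)$ with $K=\varphi_k(K_k)$, $\varepsilon=1/k$, $L=\overline B(0,k)$ and $N=N_k$.

Stage 1 comes from a long translation and Lemma 3. Fix an open ball $O$ containing $0$ and $F_1(0)$. All later changes will be so small that $0\in D_k$ and the image of $0$ stays in $O$. This image lies outside $D_k$, so $O$ meets $\partial D_k$.

Choose a finite set $W_k\subset D_k\setminus\varphi_k(K_k)$ that comes within $1/k$ of every point of $\partial\varphi_k(K_k)$. Apply Proposition 4(a) to each $w\in W_k$ in turn. This gives times $q(w)>N_k$ at which
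$$w\text{ is mapped into }O,\qquad \varphi_k(K_k)\text{ is mapped outside }\overline B(0,k).\tag{2}$$
For the oscillating case, then apply Proposition 4(b) once.

In (2) of the theorem, next apply Lemma 1 with $\Phi=\varphi_k^{-1}$ and $\gamma B_{k+1}\subset\Sigma$, and put $\varphi_{k+1}(z)=H(\gamma z)$. Then $\varphi_{k+1}$ is as close as we wish to $\varphi_k$ on any given compact subset of $\operatorname{int}B_k$. The current map is straight on $D_{k+1}$.

Finally, Lemma 3 gives $F_{k+1}$ and $N_{k+1}$. We take $N_{k+1}$ larger than all the times used so far.

The conditions obtained for times less than $N_{k+1}$ are finitely many and open. Make all later changes so small that:

- these conditions persist in the limit;
- $F_k\to F\in\operatorname{Aut}(\mathbb C^m)$;
- $\varphi_k$ converges to an injective map $\varphi$, with $\varphi(K_{k-1})\subset\varphi_k(K_k)\subset\varphi(\Omega)$.

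Put $U=\varphi(\Omega)$. The diameters of the iterates of each compact subset of $U$ tend to $0$, so $U\subset\mathcal F_E$. By construction the orbits in $U$ escape or oscillate, as required. Since $F_k^n(D_k)\cap D_k=\emptyset$ for all $k,n\ge1$, we have $F^n(U)\cap U=\emptyset$.

Every $z\in\partial U$ is a limit of points $w_k\in W_k$. By (2), $F^{q(w_k)}\to\infty$ on $U$, while $F^{q(w_k)}(w_k)\in O$. Hence $z\notin\mathcal F_N$. ∎

*Proof of Theorem C.* Repeat the escaping construction of A(1), with any compact exhaustion, with $\overline\Omega\subset\operatorname{int}B_1$, and with $W_k$ a $1/k$-dense subset of $\partial\Omega$. Drop the diameter condition from $(*)$.

Proposition 4(a) needs one change. Start with an affine $\Phi$ sending the given line through $w$ to the $z_1$-axis. Then we can arrange $z'\ne\tilde w'$ on $\tilde K$. For $b=1$, let $h$ act approximately by $z'\mapsto A(z'+2\pi ie_m-\tilde w')$. Take $g=\mathrm{id}$, and take $R$ with $H^{-1}(L)\subset\mathbb D_R^m$. Then $G^n(\tilde K)$ misses $\mathbb D_R^m$ except at the times in $I$ with $b=0$. The rest of the proof is unchanged. ∎

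## 4. Proof of Theorem B

We keep $K$ in a *trap*, a homoclinic tangency around which it circulates forever while shrinking. An arbitrarily small perturbation releases $K$ and sends it through a chain of other tangencies. The chain separates a chosen nearby point from $K$ and drops $K$ into a new trap.

Notation in this section is independent of Section 3. Constants in $O(\cdot)$ may depend on the map and the orbits under discussion, but are uniform for nearby maps. We write $O_j$ for terms of order at least $j$.

### 4.1. Saddles and gates

Put $\sigma=100$, $\sigma'=\exp(1)$ and $\lambda'=\exp(-\sqrt2+2\pi i\sqrt3)$. Let
$$\Lambda=\operatorname{diag}(\sigma,1/\sigma),\qquad\Lambda'=\operatorname{diag}(\sigma',\lambda').$$
Then $|\sigma'\lambda'|<1$. By Kronecker's theorem, $\{\sigma'^j\lambda'^l:j,l\ge n\}$ is dense in $\mathbb C^*$ for every $n$.

Fix a large integer $M$. Suppose $F$ has a fixed point with $M$-jet $A=\operatorname{diag}(\varsigma,\lambda)\in\{\Lambda,\Lambda'\}$. Then there is a chart, depending holomorphically on $F$, in which
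$$F=A+O(|xy|^{22}).$$
To find it, let $\Pi$ discard the monomials divisible by $(xy)^{22}$, and solve
$$\chi\circ A-A\chi=\Pi\big[(F-A)\circ(\mathrm{id}+\chi)\big],\qquad\chi=\Pi\chi=O_{M+1}.$$
The left side multiplies $x^jy^l$ by $\varsigma^j\lambda^l-\varsigma$ or by $\varsigma^j\lambda^l-\lambda$. These numbers are bounded away from $0$ when $\min(j,l)<22$ and $j+l>M$. So the contraction principle applies in the algebra of absolutely convergent power series on a small bidisc. The chart is $\mathrm{id}+\chi$, rescaled so that it covers $|x|,|y|\le2$.

For large $n$, if $|y|\le1$ and $|\varsigma^nx|\le1$, the orbit stays in the chart for $n$ steps and
$$F^n(x,y)=\Big(\varsigma^nx\,\big(1+O(\varsigma^{-20n})\big),\ \lambda^ny\,\big(1+O(\varsigma^{-20n})\big)\Big).\tag{3}$$
Indeed, by induction $xy=O(\varsigma^{-n})$ along the orbit, and each step has relative error $O(|xy|^{21})$. The corresponding estimate holds for $F^{-n}$.

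A *connection* is an orbit from a point $(u,0)$ in the chart of one such saddle to a point $(0,v)$ in the chart of the same or another saddle, with $0<|u|,|v|<1$. Its *transition* $G$ is the corresponding iterate of $F$ near $(u,0)$, written in the charts. We use the same letter for the connection. A perturbation *keeps* $G$ if it does not change the 20-jet of $G$ at $(u,0)$.

The connection is a *quadratic tangency* if
$$G(u+\xi,y)=\big(ey+c\xi^2+O(|\xi y|+|y|^2+|\xi|^3),\ v+b\xi+hy+O_2\big),\qquad bce\ne0.$$

We start from a model map $f$. Let $o=0$ and $o'=(1000,1000)$. On the closed unit bidiscs about these points, let $f$ act by $\Lambda$ and $\Lambda'$. On three small balls, let $f$ send:

- $(2,0)$ to $o'+(0,\frac12)$, by a translation;
- $o'+(2,0)$ to $(0,\frac12)$, by a translation;
- $o'+(-2+\xi,y)$ to $o'+(y+\xi^2,-\frac12+\xi)$.

This gives transverse connections $\Gamma_1$ from $o$ to $o'$ and $\Gamma_2$ from $o'$ to $o$, and a quadratic tangency $\Gamma_0$ from $o'$ to itself.

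We consider only maps in a fixed small neighbourhood of $f$ that have the same $M$-jets as $f$ at $o$ and $o'$. Their charts lie in fixed small closed bidiscs $P,P'$ about $o,o'$, and are determined by their restrictions to these bidiscs. No connection is contained in $P\cup P'$.

**Lemma 5.** *Let $F$ be $f$ or such an automorphism, with finitely many connections on distinct orbits. There is a holomorphic family of automorphisms $g_t$, with $g_0=\mathrm{id}$ and identity $M$-jets at $o,o'$, such that $t$ is the list of increments of the 20-jets of the transitions of $F\circ g_t$. All small $t$ occur.*

*Proof.* Let $Z$ be the union of $P$, $P'$ and the finitely many orbit points used by the transitions. On each connection mark a point outside $P\cup P'$. Consider vector fields $V$, holomorphic near $Z$, with zero $M$-jets at $o,o'$.

The first variation of the jets under $F\circ(\mathrm{id}+\varepsilon V)$ is a continuous linear function of $V$. It is onto: take $V$ arbitrary near the marked points and zero near the rest of $Z$. By the Oka–Weil theorem with interpolation, it is onto already on a finite-dimensional space of polynomial fields.

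By (T1), choose finitely many complete fields whose span contains this space and also surjects onto the $M$-jets at $o,o'$. Compose their flows, with independent times. The times for which the composition has identity $M$-jets at $o,o'$ form a submanifold through $0$. On it, the jets of the transitions define a submersion. Take a local section. ∎

Call such an automorphism *admissible* if it has the three connections $\Gamma_0,\Gamma_1,\Gamma_2$, of the same types as for $f$. Admissible maps exist. Approximate $f$ by an automorphism $F$ using (T2), and take the family $g_t$ belonging to $f$. For some small $t$, the transitions of $F\circ g_t$ have the same 20-jets as those of $f$.

All perturbations below are admissible. Fix an open ball $\mathfrak B$ containing the domain and the image of $f$. A *gate* is a quadratic tangency from $o$ to $o$ whose orbit lies in $\mathfrak B$.

**Lemma 6.** *An arbitrarily small perturbation, keeping finitely many given gates, creates a gate on a new orbit with $|be|$ as small as we wish.*

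*Proof.* Let $u,c,e$ be the data of $\Gamma_0$. Let $\Gamma_1$ end at $(0,v_1)$ and let $\Gamma_2$ start at $(u_2,0)$. By Lemma 5, vary $e$ to $e+t$ and keep everything else.

By (3), for large $j,l$, the unstable and stable manifolds of $o$ contain, in the chart at $o'$, graphs
$$y=\lambda'^l(v_1+o(1))\qquad\text{and}\qquad x=\sigma'^{-j}(u_2+o(1)),$$
respectively. Let $j,l\to\infty$ with $\sigma'^j\lambda'^l\to u_2/(ev_1)$. The $\Gamma_0$-image of the first graph meets the second at the zeros of a holomorphic function of the form
$$c\xi^2+O(\xi^3)+\lambda'^l\big(tv_1+O(\xi)+o(1)\big).$$
This function has a nondegenerate critical point $\xi=O(\lambda'^l)$, with critical value $\lambda'^l(tv_1+o(1))$. By Hurwitz's theorem the critical value vanishes for some $t=o(1)$.

This gives a quadratic tangency, whose orbit follows $\Gamma_1,\Gamma_0,\Gamma_2$ and so lies in $\mathfrak B$. The orbit is new because it comes arbitrarily close to $o'$. Its Jacobian $-be$ tends to $0$ because $|\sigma'\lambda'|<1$. ∎

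### 4.2. Chains of gates

Let $\Theta(X,Y)=(X,Y+X^2)$. A *word of length $\ell$* is a map $S_\ell\Theta S_{\ell-1}\cdots\Theta S_0$ with $S_j\in SL_2(\mathbb C)$. The words form a group. It contains the Hamiltonian flows of quadratic forms and of cubes of linear forms. Conjugating a word by a scalar gives a word of the same length.

**Lemma 7.** *Let $C\ni0$ be compact, $w\notin\widehat C$ and $\eta>0$. There is a word $\Psi$ whose first component satisfies $|\Psi_1|<\eta|\Psi_1(w)|$ on $C$.*

*Proof.* Cubes span the cubic forms, $\{X^2Y,X^d\}=\pm dX^{d+1}$, and $\mathfrak{sl}_2$ acts irreducibly on the forms of each degree. So by (T1), words approximate the flow of every polynomial Hamiltonian with zero 1-jet at $0$.

Take a polynomially convex neighbourhood $C'$ of $C$ missing $w$. Join $w$ to a far point $(R,0)$ by a polygonal path outside $C'$. Subdivide it so that each segment lies inside a closed ball missing $C'$ whose union with $C'$ is polynomially convex.

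For each segment, take the Hamiltonian that is $0$ near $C'$ and generates translation along the segment on that ball. Approximate it by a polynomial and subtract the small 1-jet at $0$. The composition of these flows nearly fixes $C$ and moves $w$ close to $(R,0)$. ∎

**Lemma 8.** *Let $\Psi$ be a word of length $\ell$. Let $G_1,\dots,G_N$, $N=5\ell+4$, be gates of $F$ on distinct orbits, and let $\nu^2=\prod(-b_ie_i)$. Let $\delta\to0$ through powers of $\sigma$. Given $y_0,x_N=O(\delta)$ and $\kappa=O(\delta^{-1})$, put*
$$\operatorname{In}(X,Y)=\big(u_1+\delta^6X,\ y_0+\delta^9(Y+\kappa X)\big),\qquad \operatorname{Out}(X,Y)=\big(x_N+\delta^9X,\ v_N+\delta^6Y\big).$$
*There are affine maps $A_i=O(\delta)$ with the following property. If $F_\delta\to F$ and the transitions of $F_\delta$ have the 20-jets of $G_i+A_i$, then for suitable $n=n(\delta)$,*
$$\operatorname{Out}^{-1}\circ F_\delta^{\,n}\circ\operatorname{In}\to\nu\Psi$$
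*locally uniformly, and the orbit segments involved lie in $\mathfrak B$. The $A_i$ depend holomorphically on $x_N$ and, locally, on the matrices in $\Psi$. The convergence is locally uniform in these data.*

*Proof.* Put $\alpha_i=5$ if $5\mid i$, and $\alpha_i=6$ otherwise. For $1\le i<N$ define $n_i,x_i,y_i$ by
$$\sigma^{-n_i}=\delta^{15-\alpha_i-\alpha_{i+1}},\qquad x_i=\sigma^{-n_i}u_{i+1},\qquad y_i=\sigma^{-n_i}v_i.$$
Suppose first that $\kappa=0$. Given constants $L_i$, choose $A_i$ so that $G_i+A_i$ maps $(u_i,y_{i-1})$ to $(x_i,v_i)$ with derivative
$$\begin{pmatrix}\delta^{15-2\alpha_i}L_i&e_i\\ b_i&h_i\end{pmatrix}.$$
Then $A_i=O(\delta)$. Within $O(\delta)$ of $(u_i,0)$, the true transition differs from $G_i+A_i$ by $O(\delta^{21})$.

Before and after the $i$th gate, use the coordinates
$$(u_i+\delta^{\alpha_i}X,\ y_{i-1}+\delta^{15-\alpha_i}Y)\qquad\text{and}\qquad(x_i+\delta^{15-\alpha_i}X,\ v_i+\delta^{\alpha_i}Y).$$
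By (3), the passage $F_\delta^{n_i}$ from one gate to the next tends to the identity in these coordinates. The term $c_i\xi^2$ becomes $c_i\delta^{3\alpha_i-15}X^2$, and all other nonlinear terms tend to $0$. So the $i$th transition tends to
$$(L_iX+e_iY,\ b_iX)\ \text{ if }\alpha_i=6,\qquad (L_iX+e_iY+c_iX^2,\ b_iX)\ \text{ if }\alpha_i=5.$$
If $\kappa\ne0$, replace $L_1$ by $L_1-e_1\kappa$. We still have $A_1=O(\delta)$, and since $y-y_0=O(\delta^8)$ the limit is the same.

It remains to choose the $L_i$. Every matrix in $SL_2$ is a product of four alternating upper and lower unipotent matrices, locally holomorphically. So each block of four linear factors realizes any matrix with the appropriate determinant.

Take $L_i=0$ when $5\mid i$. That factor is then $\Theta_\gamma(X,Y)=(X,Y+\gamma X^2)$, with $\gamma=c_i/e_i$, followed by a linear map. For every $d\ne0$ there is a diagonal matrix $D$ of determinant $d$ with $\Theta_\gamma D=D\Theta$, namely $\operatorname{diag}(\rho,d/\rho)$ with $\gamma\rho^3=d$. Choosing the linear blocks one after another, we obtain $\Psi$ followed by a linear map of determinant $\nu^2$. The last block makes this linear map equal to $\nu$. ∎

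### 4.3. Traps

A *trap* is a gate such that
$$G(u+\xi,y)=(ey+c\xi^2+O_3,\ v+b\xi+O_2),\qquad ev=u/\sigma,\qquad |a|\le\sigma^{-5000},$$
where $a^2=\sigma^3be$.

**Lemma 9.** *An arbitrarily small perturbation, keeping finitely many given gates, creates a trap on a new orbit.*

*Proof.* Consider $\Psi=S\circ\phi_+^{\tau_1}\circ\phi_-^{\tau_2}\circ\Theta$, where $S\in SL_2$ and $\phi_\pm$ is the Hamiltonian flow of $(X\pm Y)^3$. Writing $\phi^\tau=\phi^{\tau+1}\phi^{-1}$, we see that for small $\tau_1,\tau_2$ these are words of a fixed length, with matrices depending holomorphically on the parameters.

Create the required gates by Lemma 6, with $\nu$ very small. Apply Lemmas 5 and 8 with $y_0=\kappa=0$ and $x_N=\delta^9\tau_0$. Let $(\Phi,\Phi')$ be the rescaled map, which tends to $\nu\Psi$. At the origin impose the six equations
$$\Phi+\tau_0=0,\qquad \Phi_X=\Phi'_Y=0,\qquad (v_N+\delta^6\Phi')\,\Phi_Y=u_1/\sigma,\qquad \Phi_{XY}=\Phi_{YY}=0.$$

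In the limit $\delta\to0$ they have a solution with $\tau_0=\tau_1=\tau_2=0$ and $S$ antidiagonal. At this solution $\Phi_{XX}\ne0$.

The solution is nondegenerate because the system is block triangular. The first equation determines $\tau_0$, and the next three determine $S$. The last two are then nonzero multiples of $\tau_1-\tau_2$ and $\tau_1+\tau_2$. So the solution persists for small $\delta$.

The equations say that the orbit of $(u_1,0)$ through the chain is a trap. This orbit is new, because between two gates it spends an arbitrarily long time near $o$. ∎

Given a trap, put $\alpha=1/(\sigma^2c)$ and $\beta=\sigma b\alpha/a$. With $s=\sigma^{-n}$, define the *level $n$ coordinates* by
$$I_n(X,Y)=\big(s(u+s\alpha X),\ v+s\beta Y\big).$$
We allow perturbations that add a constant $\mu$ to the first component of the 20-jet of $G$. Put $r=1+|X|+|Y|$. Substituting into (3) and using $ev=u/\sigma$, we find that while $sr$ is small the loop $R_n=I_{n+1}^{-1}GF^nI_n$ satisfies
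$$R_n(X,Y)=\big(M_n+X^2+aY+O(sr^3),\ aX+O(sr^2)\big),\qquad M_n=c\,\sigma^{2n+4}\mu.\tag{4}$$
By the chain rule, $\det DR_n\to-a^2$ as $sr\to0$.

For $\mu=0$, put $J_n=\Lambda^nI_n$. We have
$$G^{-1}(x,v+\eta)=\big(u+\eta/b+O_2,\ x/e-c\eta^2/(eb^2)+O_3\big).$$
So the backward loop is
$$J_n^{-1}G^{-1}F^{-n-1}J_{n+1}(X,Y)=\big(Y/a+O(sr^2),\ X/a-Y^2/a^3+O(sr^3)\big).\tag{5}$$

Let $\mathcal Q=\{|X|,|Y|<1/4\}$. For $\mu=0$ and large $n$, (4) shows that $R_n(\overline{\mathcal Q})\subset\mathcal Q$ and that successive loops send $\overline{\mathcal Q}$ uniformly to $0$. These loops stay in $\mathfrak B$.

Say that $G$ *captures* a compact set $K$ if the forward orbit of $K$ lies in $\mathfrak B$ and, for arbitrarily large $n$, some iterate of $K$ lies in $I_n(\mathcal Q)$. In that case $\inf_j\operatorname{diam}F^j(K)=0$. Moreover, a fixed neighbourhood of $K$ is captured for all nearby maps that keep $G$.

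Entering and leaving a trap both rest on the following observation.

**Doubling.** Let $\operatorname{Re}\omega\ge10$, let $k$ be large, and put $p=\lfloor2^k\operatorname{Re}\omega/\log\sigma\rfloor$. Suppose holomorphic functions $W_0,\dots,W_k$ on $|\zeta|\le\frac12$ satisfy
$$|\log W_0-\omega-\zeta|\le\tfrac1{10},\qquad|\log W_{j+1}-2\log W_j|\le\tfrac1{10}.\tag{6}$$
Then
$$|2^{-j}\log W_j-\omega-\zeta|\le\tfrac15,\qquad\text{and so}\qquad |W_j|\le\sigma^{0.6p}\ \text{ for }j<k.\tag{7}$$
Estimate (7) at step $j$ uses only the earlier inequalities in (6), so it may be used to prove the next one.

If $\log|w_k|=p\log\sigma+O(k)$, then $2^{-k}\log w_k\to\omega$ for suitable branches. By Rouché's theorem, $\log W_k=\log w_k$ has exactly one solution $\zeta$. This solution depends holomorphically on any further parameters.

**Lemma 10.** *Every trap captures a point $(u_\infty,0)$ with $|u_\infty|<1/4$.*

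*Proof.* Start at $J_p(0,\frac1{10}\exp\zeta)$, which is captured. Apply (5) $k$ times, obtaining points $(X_j,Y_j)$. Put $W_j=-Y_j/a^3$ and $\omega=\log(-1/(10a^3))$. Then
$$W_{j+1}=W_j^2-X_j/a^4+O(s|W_j|^3),\qquad X_{j+1}=-a^2W_j(1+o(1)),\qquad X_0=0.$$
Since $|W_0|\ge|a|^{-3}/20$, (6) and (7) follow by induction.

Solve $Y_k=-v\sigma^{p-k}/\beta$. The resulting point is $(u+o(1),0)$, and its forward orbit follows the trap inside $\mathfrak B$. Its preimage under $F$ is the required point. ∎

Now let $G$ capture a polynomially convex set $K$, and fix $z_*\in K$. For large $n$, let $f_n$ give the level $n$ coordinates of the orbit of a point near $K$, so that $f_{n+1}=R_n\circ f_n$. These maps are defined on the connected neighbourhood $U=f_{n_0}^{-1}(\mathcal Q)$ of $K$, where $n_0$ is fixed and large. Put
$$B_n=Df_n(z_*),\qquad\psi_n=B_n^{-1}\big(f_n-f_n(z_*)\big),\qquad d_n=\sup|f_n-f_n(z_*)|.$$
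Wherever the second derivatives of $R_n$ are bounded, Taylor's formula gives
$$|\psi_{n+1}-\psi_n|\le C\|B_{n+1}^{-1}\|\,d_n^2.\tag{8}$$

**Lemma 11.** *The maps $\psi_n$ converge on $U$ to an injective map $\psi$, which varies continuously under perturbations keeping $G$. If $w\in U\setminus K$, then $\psi(w)\notin\widehat{\psi(K)}$.*

*Proof.* For large $n$, the set $f_n(U)$ lies in $\{|X|,|Y|\le|a|/10\}$. There (4) gives $\|DR_n\|\le2|a|$ and $\|(DR_n)^{-1}\|\le2/|a|$. So (8) is $O((8|a|)^n)$, uniformly for nearby maps. This gives convergence and continuity. Since $D\psi(z_*)=I$, Hurwitz's theorem gives injectivity.

Let $K'\subset U$ be a polynomially convex neighbourhood of $K$ missing $w$. The map $f_n^{-1}$ is holomorphic and injective on the convex set $\mathcal Q$, so it maps the hull of $f_n(K')$ into $K'$. Hence $f_n(K')$ and $\psi_n(K')$ are polynomially convex. For large $n$, the set $\psi_n(K')$ contains $\psi(K)$ and misses $\psi(w)$. ∎

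**Lemma 12.** *In this setting, let $G_0,\dots,G_N$ be further gates, all on distinct orbits. There are families $F_{k,t}$, with $t=(t_0,\dots,t_N)$ in a fixed neighbourhood of $0$, such that:*

1. *$F_{k,t}\to F$ as $k\to\infty$ and $t\to0$, and $F_{k,t}$ keeps any finitely many other given gates;*
2. *for $i\ge1$, $t_i$ is the increment of the 20-jet of $G_i$;*
3. *there are times $T_k$, powers $\delta_k\to0$ of $\sigma$, and matrices $D_k$ with $|\det D_k|\asymp\delta_k^{15}$ and $\|D_k\|\le\delta_k^{7.4}$, such that for $t=O(\delta_k)$,*
$$F_{k,t}^{T_k}=(0,v_0)+t_0+D_k\big(\psi+o(1)\big)$$
*locally uniformly on $U$, in the chart at $o$. Up to time $T_k$ the orbit of $K$ lies in $\mathfrak B$.*

*Proof.* By Lemma 5, take as parameters $\mu$, a constant $\tau\in\mathbb C^2$ added to $G_0$, and $t_1,\dots,t_N$. Put $\omega=\log10^6$, take $p$ as in the doubling observation, and let $q=p+2+k$. Choose $\mu$ so that
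$$M_n=\sigma^{2(n-p)+1}\exp\zeta,\qquad|\zeta|\le\tfrac12.$$

**The orbit of $z_*$.** Write $f_n(z_*)=(X_n,Y_n)$. For $n<p$ we have $|M_n|<0.02$, so the orbit stays in $\mathcal Q$ up to level $p$. Then $|X_{p+1}|\le166$, and $X_{p+2}$ equals $10^6\exp\zeta$ with relative error less than $0.05$.

Put $W_j=X_{p+2+j}$. By (7), $|M_{p+2+j}|<0.07|W_j|^2$. Hence (4) gives (6) inductively. Solve
$$X_q=(u_0-u)\sigma^q/\alpha$$
for $\zeta$, noting that $u_0\ne u$. We have $Y_q=O(\sigma^{0.6p})$. So after $q$ more steps the orbit is at $(u_0,0)+o(1)$. After $G_0$, at a time $T_k$, it is at $(0,v_0)+\tau+o(1)$, uniformly and holomorphically in the parameters. We may therefore use the displacement $t_0$ of this point from $(0,v_0)$ as a parameter in place of $\tau$.

**Distortion.** The estimates in the proof of Lemma 11 hold uniformly up to level $p-j_0$, for a constant $j_0$. For $p-j_0\le n<q$, use (4), the Cauchy estimates and $\det DR_n\to-a^2$. On the unit ball about $(X_n,Y_n)$ they give
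$$\|(DR_n)^{\pm1}\|\le C(1+|X_n|),\qquad\|D^2R_n\|\le C.$$
By (7), the product of the factors $C(1+|X_n|)$ over these $n$ is at most $\sigma^{2p}$. The last step $G_0F^qI_q$ has bounded first and second derivatives, and the inverse of its derivative is $O(\sigma^{2q})$.

So each of these $O(k)$ final steps contributes $O((8|a|\sigma^9)^p)$ to (8). Let $D_k(t)$ be the derivative of $F_{k,t}^{T_k}$ at $z_*$. Summing (8), we obtain the formula in (3) with $D_k(t)$ in place of $D_k$, as $k\to\infty$ and $t\to0$. We also obtain, for all $t$ in a fixed neighbourhood of $0$,
$$\|D_k(t)\|\le(\sigma^5|a|)^p,\qquad\|D_k(t)^{-1}\|\le(\sigma^5/|a|)^p.$$

Put $D_k=D_k(0)$, and choose $\delta_k$ with $\delta_k^{15}\asymp|\det D_k|$. Then $\delta_k=O(\sigma^{-666p})$. Hence
$$\|D_k\|^2\le\sigma^{10p}|\det D_k|\le\delta_k^{14.8}.$$
Finally, the Cauchy estimates in $t$ give $D_k^{-1}D_k(t)=I+O(\sigma^{10p}|t|)$. This tends to $I$ when $t=O(\delta_k)$. ∎

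### 4.4. Conclusion

Let $\mathcal S$ be the set of admissible maps that have a trap capturing $K$. By Lemma 9, some admissible map has a trap, and it captures a small ball. Theorem B is invariant under affine conjugation, so we may assume that $K$ lies in this ball. Thus $\mathcal S\ne\emptyset$.

**Proposition 13.** *There is $c_*>0$ with the following property. Given $F\in\mathcal S$, $z\in\partial K$ and $\varepsilon>0$, there are $F'\in\mathcal S$ arbitrarily close to $F$, a point $w\in B(z,\varepsilon)$ and a time $n$ such that $|F'^n(w)-F'^n(z)|>c_*$.*

*Proof.* Let $G$ capture $K$. Keeping $G$, create a second trap $G'$ by Lemma 9. By Lemma 10, $G'$ captures a disc
$$\Delta=\{(u_\infty+X,0):|X|\le\eta\},\qquad0<\eta<1/8.$$
Choose $w\in U\cap B(z,\varepsilon)\setminus K$. Lemmas 7 and 11 give a word $\Psi$, of some length $\ell$, with
$$|\Psi_1\circ\psi|<\eta\,|\Psi_1(\psi(w))|\quad\text{on }K.\tag{9}$$
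Keeping $G$ and $G'$, create gates $G_0,\dots,G_N$, $N=5\ell+4$, by Lemma 6. Make this perturbation so small that (9) and both captures persist. Apply Lemma 12, keeping $G'$, and write $\delta=\delta_k$.

Choose $n$ so that the first row $\rho$ of
$$\operatorname{diag}(\delta^{-6},\delta^{-9})\,\Lambda^nD_k$$
has norm $\asymp1$. Then $\sigma^{-n}=O(\delta^{1.4})$. The determinant of this matrix has modulus $\asymp1$, and its second row is $O(\delta^{-0.2})$. Write the second row as $\kappa\rho+\rho'$ with $\rho'\perp\rho$. Then $\kappa=O(\delta^{-0.2})$ and $|\rho'|\asymp1$. Along a subsequence, the matrix with rows $\rho,\rho'$ tends to an invertible matrix $E$.

Take $t_0=(\sigma^{-n}u_1,0)$ and $y_0=\sigma^{-n}v_0$. By Lemma 12 and (3), for any $t_1,\dots,t_N=O(\delta)$,
$$\operatorname{In}^{-1}\circ F_{k,t}^{T_k+n}\to E\psi.$$
There is a word $\tilde\Psi$ of length $\ell$ such that the first component of $\nu\tilde\Psi E$ is $\Psi_1/(2\Psi_1(\psi(w)))$. Apply Lemma 8 to $\tilde\Psi$ with $x_N=\delta^9u_\infty$, and take $t_i=A_i$.

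After the chain, follow the saddle for $j$ more steps, where $\sigma^{-j}=\delta^9$. By (3), the resulting iterate of $F_{k,t}$ converges on $K\cup\{w\}$ to
$$\Big(u_\infty+\frac{\Psi_1\circ\psi}{2\Psi_1(\psi(w))},\ 0\Big).$$
By (9), $K$ arrives within $o(1)$ of $\Delta$, having stayed in $\mathfrak B$. So for large $k$ the trap $G'$ captures $K$, and $F'=F_{k,t}$ belongs to $\mathcal S$.

The images of $w$ and $z$ are at distance more than $1/4$ in the chart at $o$. These charts are uniform over all admissible maps, which gives $c_*$. ∎

*Proof of Theorem B.* The closure $\overline{\mathcal S}$ in $\operatorname{Aut}(\mathbb C^2)$ is a nonempty Baire space. Each of its elements satisfies $F^n(K)\subset\overline{\mathfrak B}$ for all $n\ge0$.

For $j\ge1$ and $z$ in a countable dense subset of $\partial K$, consider the conditions:

- $|F^n(w)-F^n(z)|>c_*$ for some $n$ and some $w\in B(z,1/j)$;
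- $\operatorname{diam}F^n(K)<1/j$ for some $n$.

Both are open. The first is dense by Proposition 13, and the second holds on all of $\mathcal S$. Choose $F\in\overline{\mathcal S}$ satisfying all of them.

The iterates of $F$ are bounded on $K$, so $\operatorname{int}K\subset\mathcal F_E$. At each chosen $z$ the orbit is bounded and the iterates are not equicontinuous, so $z\notin\mathcal F_N$. Since $\mathcal F_N$ is open, it misses $\partial K$. Hence each component $\Omega$ of $\operatorname{int}K$ is a Fatou component in every sense.

If $\Omega$ were not wandering, it would be periodic, and $\operatorname{diam}F^n(\Omega)$ would be bounded below. This contradicts the second condition. ∎
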